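\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CL}{\mathcal{L}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\BB}{{\overline{B}}}
\newcommand{\ot}{\otimes}
\newcommand{\di}{\diamond}
\newcommand{\bu}{\bullet}
\newcommand{\CG}{\cdot_\Gamma}
\newcommand{\GH}{\Gamma^{\#}}
\newcommand{\DG}{\Delta^\Gamma}
\newcommand{\dG}{\delta^\Gamma}
\newcommand{\eG}{\varepsilon^\Gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\sw}[1]{{}_{\scriptscriptstyle #1}}
\renewcommand{\o}{\sw{(1)}}
\renewcommand{\t}{\sw{(2)}}
\newcommand{\z}{\sw{(0)}}
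\newcommand{\mo}{\sw{(-1)}}
\newcommand{\mt}{\sw{(-2)}}
\newcommand{\ro}{\sw{[1]}}
\newcommand{\rt}{\sw{[2]}}
\newcommand{\rz}{\sw{[0]}}
\newcommand{\rmo}{\sw{[-1]}}
\allowdisplaybreaks
\begin{document}

\title{A sharp cotwist theorem for Hopf algebroids and infinite jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Majid cotwist a faithfully flat Hopf algebroid, together with its base, by an invertible 2-cocycle. We remove the flatness assumption and show that the cotwist exists if and only if one linear equation can be solved for each generator. For connected Hopf algebroids no condition on the cocycle is needed, and for projective ones this property, required after every enlargement of the base, characterises connectedness. The Hopf assumption cannot be dropped. The construction extends to pro-Hopf algebroids. Consequently, the infinite jet Hopf algebroid of any commutative algebra is quantised by any unital associative bidifferential product. We also show that the jets of an arbitrary algebra inherit a pro-Hopf algebroid structure exactly when the algebra is Lie nilpotent.
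\end{abstract}
\maketitle

\begin{quote} 2020 Mathematics Subject Classification: 16T05, 16S80, 58B32\end{quote}

\section{Introduction}

Han and Majid \cite{HM} proposed to obtain jet bundles over a noncommutative algebra by deforming a Hopf algebroid together with its base, dually to the twists of Xu \cite{Xu}. Their main theorem \cite[\S3.2]{HM} starts with a left Hopf algebroid $\CL$ over $B$ and an invertible left 2-cocycle $\Gamma$, and produces a left Hopf algebroid $\CL^\Gamma$ over a new algebra $B^\Gamma$. It is stated over a field and under a standing assumption of faithful flatness. Here `invertible' means that a certain map
\[\GH_{M,N}:M\ot_{B^\Gamma}N\to M\ot_BN\]
is bijective for \emph{every} pair of comodules. The theorem is used in the same form in \cite{HS}. Moreover, the jets $\CJ(B)$ of a commutative algebra form only a pro-object, to which the theorem does not apply. They are quantised in \cite[\S4.5]{HM} when the tower of jets stabilises at a finitely generated projective module and an invertible twist is given. This excludes even the affine line.

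Our main result is Theorem~\ref{thm:main}, which holds over any commutative ring and without flatness. The twisted coproduct is defined by the equation $\GH(\DG X)=\Delta X$, so the least one can ask is that this equation has a solution for each $X$ in a set of generators. We show that this is already enough: all the maps $\GH_{M,N}$ are then bijective and $\CL^\Gamma$ is a left Hopf algebroid. Theorem~\ref{thm:conn} shows that even this condition is automatic if $\CL$ is connected in a suitable sense, and gives a converse. Example~\ref{ex:bialg} shows that the Hopf assumption is needed, in contrast to the case of bialgebras.

In Section~\ref{sec:jets} we extend the cotwist theorem to pro-Hopf algebroids. Theorem~\ref{thm:quant} then finds all cocycles on $\CJ(B)$ and quantises $\CJ(B)$ by each of them, with no stabilisation, projectivity or invertibility hypothesis. Theorem~\ref{thm:lie} determines the noncommutative algebras for which $\CJ(B)$ is itself a pro-Hopf algebroid, and Theorem~\ref{thm:star} shows that $\CJ(B)^\Gamma=\CJ(B^\Gamma)$ for star products, to every order.

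The formulae for $\CL^\Gamma$, and the comparison of its Galois maps with those of $\CL$, are from \cite{HM}. The passage from surjectivity to bijectivity is in the spirit of Schneider's theorem \cite{Sch}. That theorem and its version for Hopf algebroids \cite{ABM} assume a bijective antipode and a projectivity or splitting condition, none of which is available here. Our tool is an averaging map modelled on the one attached to a total integral by Doi \cite{Doi}. For connected Hopf \emph{algebras}, invertibility follows from Takeuchi's lemma on convolution inverses \cite{Tak}, but cocycles that change the base have no convolution product. Formal deformations of the jets of a finite projective Lie--Rinehart algebra were obtained by duality in \cite{CG}. Cotwisting has also been developed in other directions, for cleft extensions \cite{HS2} and for coquasi-bialgebroids \cite{HM2}.

\section{Preliminaries}\label{sec:pre}

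We work over a commutative ring $k$. Algebras are associative and unital.

\subsection{Left Hopf algebroids}
Let $B$ be an algebra, $\BB$ its opposite and $B^e=B\ot\BB$. In a $B^e$-ring we write $b$ and $\bar b$ for the images of $b\in B$ under the source and target maps $s,t$. For a left $\BB$-module $M$ and a left $B$-module $N$, let
\[M\di_BN=M\ot N/\langle\bar bm\ot n-m\ot bn\rangle.\]
A \emph{left bialgebroid} is a $B^e$-ring $\CL$ that is a $B$-coring for the bimodule structure $a.X.b=a\bar bX$, such that $X\o\bar b\di X\t=X\o\di X\t b$ (the Takeuchi condition), $\Delta$ is unital and multiplicative, $\varepsilon(1)=1$ and $\varepsilon(XY)=\varepsilon(X\varepsilon(Y))=\varepsilon(X\overline{\varepsilon(Y)})$. It is \emph{left Hopf}, respectively \emph{anti-left Hopf}, if
\begin{align*}
\lambda&:\CL\ot_\BB\CL\to\CL\di_B\CL,& X\ot Y&\mapsto X\o\di X\t Y,\\
\text{respectively}\quad\lambda'&:\CL\ot_B\CL\to\CL\di_B\CL,& X\ot Y&\mapsto X\o Y\di X\t,
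\end{align*}
is bijective, and \emph{Hopf} if both are. In a left Hopf algebroid, the translation map $X_+\ot X_-=\lambda^{-1}(X\di1)$ satisfies \cite[Prop.~3.7]{Sb}
\begin{gather}
X_+\o\di X_+\t X_-=X\di1,\qquad X\o{}_+\ot X\o{}_-X\t=X\ot1,\label{T1}\\
(XY)_+\ot(XY)_-=X_+Y_+\ot Y_-X_-,\qquad X_+\overline{\varepsilon(X_-)}=X,\label{T2}\\
X_+\o\di X_+\t\ot X_-=X\o\di X\t{}_+\ot X\t{}_-,\label{T3}\\
X_+\ot X_-\o\ot X_-\t=X_{++}\ot X_-\ot X_{+-},\label{T4}\\
(a\bar cXb\bar d)_+\ot(a\bar cXb\bar d)_-=aX_+b\ot dX_-c,\qquad \bar bX_+\ot X_-=X_+\ot X_-\bar b.\label{T5}
\end{gather}
In \eqref{T4} the first and third factors are balanced over $\BB$, and the last two by $\di_B$. We use these identities only in quotients of tensor powers of $\CL$, where they require no flatness.

\subsection{Comodules}
A \emph{comodule} means a left comodule of the coring $\CL$, with coaction $\delta(m)=m\mo\di m\z$. It is a $B$-bimodule by $mb=\varepsilon(m\mo b)m\z$, and
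\begin{equation}\label{tak}
\delta(amb)=am\mo b\di m\z,\qquad m\mo\bar b\di m\z=m\mo\di m\z b.
\end{equation}
Comodules form a monoidal category under $\ot_B$, with unit $B$ and $\delta(m\ot n)=m\mo n\mo\di m\z\ot n\z$; see \cite{Hai} or \cite[\S3.1]{HS}. An element $z$ is \emph{coinvariant} if $\delta(z)=1\di z$, and then $bz=zb$.

The symbol $\CL$ denotes the comodule with coaction $\Delta$, and $\CL\di_BV$ denotes the cofree comodule on a left $B$-module $V$. If $\CL$ is left Hopf, then by \eqref{T2}, \eqref{T4} and \eqref{T5} it has a second comodule structure
\[\delta(X)=X_-\di X_+,\qquad a.X.b=\bar bX\bar a.\]
We call this comodule $R$ and write $X^R$ for $X$ viewed in it. It is an algebra in the category of comodules, with product $\nabla(Y^R\ot X^R)=(XY)^R$ and unit $t$. The comodules $R\ot_BN$ and $\CL\di_BN$ have the same underlying $k$-module. By \eqref{T1},
\begin{equation}\label{coinv}
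\delta(n)\text{ is coinvariant in }R\ot_BN\quad\text{for all }n\in N.
\end{equation}

\section{Cotwist of Hopf algebroids}\label{sec:cot}

Except in Example~\ref{ex:bialg}, $\CL$ is a left Hopf algebroid over $B$.

\subsection{Invertibility of left 2-cocycles}\label{sec:inv}

\begin{definition}\cite{HM}
Let $\Gamma:\CL\ot_\BB\CL\to B$ be linear with $\Gamma(\bar bX,Y)=\Gamma(X,Y)b$, and put $X\circ Y=\Gamma(X\o,Y\o)X\t Y\t$. Then $\Gamma$ is a \emph{left 2-cocycle} if
\[\Gamma(X\circ Y,Z)=\Gamma(X,Y\circ Z),\qquad\Gamma(1,X)=\varepsilon(X)=\Gamma(X,1).\]
\end{definition}

Fix such a $\Gamma$. For elements of comodules $M,N$, put
\[m\bu n=\Gamma(m\mo,n\mo)m\z\ot n\z\in M\ot_BN.\]
This is independent of the representative of $\delta(m)$ by the linearity of $\Gamma$, and then of that of $\delta(n)$ by \eqref{tak}. Longer expressions below are well defined in the same way, one variable at a time. The operation $\bu$ is natural in $M,N$. It is associative by the cocycle condition, since
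\begin{equation}\label{deltabu}
\delta(m\bu n)=(m\mo\circ n\mo)\di m\z\ot n\z.
\end{equation}
If $z$ is coinvariant, then $z\bu n=z\ot n$ and $m\bu z=m\ot z$, and $m\bu z\bu n$ is obtained by inserting $z$ between the two factors of $m\bu n$.

In particular, $B$ with the product $a\bu b=\Gamma(a,b)$ is an algebra, which we denote by $A=B^\Gamma$. Every comodule is an $A$-bimodule under $\bu$, colinear maps are $A$-bilinear, and $\bu$ induces $\GH_{M,N}:M\ot_AN\to M\ot_BN$. As in \cite{HM}, $\Gamma$ is \emph{invertible} if all these maps are bijective. So far the Hopf property has not been used. We now define
\[X\star Y=\nabla(Y^R\bu X^R)=X_+Y_+\overline{\Gamma(Y_-,X_-)},\qquad X\CG Y=\Gamma(X\o,Y\o)X\t\star Y\t.\]

\begin{lemma}\label{lem:ring}
The map $\star:\CL\ot_B\CL\to\CL$ is associative and colinear. The product $\CG$ makes $\CL$ an $A^e$-ring $\CL^\Gamma$ with the same maps $s,t$, and
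\[a\CG X=a\bu X,\quad X\CG a=X\bu a,\quad\bar a\CG X=X^R\bu a,\quad X\CG\bar a=a\bu X^R.\]
\end{lemma}
\begin{proof}
The composite of $\bu$ with the product of any algebra in the category of comodules is associative, by naturality. Applied to $R$, this shows that $\star$ is associative, with $\bar a\star X=X^R\bu a$ and $X\star\bar a=a\bu X^R$. As $s(b)$ is coinvariant in $R$, we have $b\star X=bX$ and $X\star b=Xb$. By \eqref{T3}, $\Delta(X\star Y)=X\o Y\o\di X\t\star Y\t$. Thus $(\CL,\star)$ is an algebra in the category of comodules with unit $s$. The first observation now applies to $X\CG Y=\star(X\bu Y)$. Finally, $\bar a$ is coinvariant in $\CL$, so $\CG$ and $\star$ agree when one factor is $\bar a$. In particular, $b\CG\bar a=b\bar a=\bar a\CG b$.
\end{proof}

For a left $A$-module $V$, let $G(V)=\CL^\Gamma\di_AV=R\ot_AV$. By \eqref{T3}, applying $\Delta$ to the first factor makes $G(V)$ a comodule, and
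\[\varphi_N=\GH_{R,N}:G(N)\to\CL\di_BN,\qquad X\di n\mapsto X^R\bu n=X_+\overline{\Gamma(X_-,n\mo)}\di n\z\]
is colinear. Our main tool is the natural map
\begin{gather*}
\kappa_{M,N}:M\ot_B(\CL\di_BN)\to M\ot_BN,\\
m\ot X\di n\mapsto\Gamma(m\mo X_+,X_-n\mo)m\z\ot n\z,
\end{gather*}
which is well defined by \eqref{T5} and \eqref{tak}. We abbreviate $\kappa_N=\kappa_{B,N}$, $\theta_M=\kappa_{M,B}$ and $\eG=\kappa_{B,B}$. Thus $\eG(X)=\Gamma(X_+,X_-)$.

\begin{lemma}\label{lem:kappa}
For $m\in M$, $n\in N$, $X\in\CL$ and $u\in\CL\di_BN$,
\begin{align}
\kappa_{M,N}(m\ot\delta(n))&=m\ot n,\label{K0}\\
\kappa_{M,N}(m\bu u)&=m\bu\kappa_N(u),\label{K1}\\
\kappa_{M,N}(m\ot(X^R\bu n))&=\theta_M(m\ot X)\bu n.\label{K2}
\end{align}
In particular, $\kappa_N$ is left $A$-linear, $\theta_M(m\ot\bar a\CG X)=\theta_M(m\ot X)\bu a$, and
\begin{equation}\label{K3}
\theta_M(m\bu X)=m\bu\eG(X),\qquad\kappa_N\varphi_N(X\di n)=\eG(X)\bu n.
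\end{equation}
\end{lemma}
\begin{proof}
By \eqref{T1}, the left side of \eqref{K0} is $\Gamma(m\mo n\mo,1)m\z\ot n\z=m\ot n$. Next, \eqref{T4} and \eqref{T1} give
\begin{equation}\label{key}
\begin{split}
(YX_+)\circ(X_-Z)&=\Gamma(Y\o X_{++}\o,X_-Z\o)Y\t X_{++}\t X_{+-}Z\t\\
&=\Gamma(Y\o X_+,X_-Z\o)Y\t Z\t.
\end{split}
\end{equation}
For $u=X\di n$, we use \eqref{T3}, the cocycle condition and \eqref{key} in turn:
\begin{align*}
\kappa_{M,N}(m\bu u)&=\Gamma(m\mo\circ X_+,X_-n\mo)m\z\ot n\z\\
&=\Gamma(m\mo,X_+\circ(X_-n\mo))m\z\ot n\z\\
&=\Gamma(m\mo,\Gamma(X_+,X_-n\mt)n\mo)m\z\ot n\z=m\bu\kappa_N(u).
\end{align*}
Likewise, \eqref{T4}, the cocycle condition and \eqref{key} give
\begin{align*}
\kappa_{M,N}(m\ot(X^R\bu n))&=\Gamma(m\mo X_+,X_-\circ n\mo)m\z\ot n\z\\
&=\Gamma((m\mo X_+)\circ X_-,n\mo)m\z\ot n\z\\
&=\Gamma(\Gamma(m\mt X_+,X_-)m\mo,n\mo)m\z\ot n\z,
\end{align*}
which is $\theta_M(m\ot X)\bu n$. The last assertions are the cases $M=B$ and $N=B$.
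\end{proof}

Define $\chi:M\ot_B(\CL\di_BN)\to\CL\di_B(M\ot_BN)$ by $\chi(m\ot Y\di n)=m\mo Y\di m\z\ot n$, so that $\chi(m\ot\delta(n))=\delta(m\ot n)$.

\begin{lemma}\label{lem:chi}
If $\delta(m)=\sum_iX_i^R\bu m_i$, then for all $Y\in\CL$ and $n\in N$,
\[\chi(m\ot(Y^R\bu n))=\sum_i(X_i\star Y)^R\bu(m_i\bu n).\]
\end{lemma}
\begin{proof}
By naturality and associativity, the right side is $(\nabla\ot\id)(Y^R\bu\delta(m)\bu n)$, with $\delta(m)\in R\ot_BM$. By \eqref{coinv}, this is obtained by inserting $\delta(m)$ into $Y^R\bu n$ and applying $\nabla$, which is the definition of $\chi$.
\end{proof}

\begin{proposition}\label{prop:crit}
Suppose that $\Delta(X)$ lies in the image of $\varphi_\CL$ for all $X$ in a set that generates $\CL$ as a $B^e$-ring. Then $\Gamma$ is invertible.
\end{proposition}
\begin{proof}
(i) The $X$ with $\Delta(X)\in\operatorname{im}\varphi_\CL$ form a $k$-submodule. It contains $a\bar b$, since $\varphi_\CL(a\di\bar b)=a\di\bar b$. If it contains $X$ and $Y$, then $\delta(X\ot Y)=\chi(X\ot\Delta Y)$ lies in the image of $\varphi_{\CL\ot_B\CL}$ by Lemma~\ref{lem:chi}. As the product of $\CL$ is colinear, the submodule then contains $XY$. Hence it is all of $\CL$.

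(ii) We prove surjectivity. Given $Z\in\CL$, write $\Delta Z=\sum X_i^R\bu Y_i$. By \eqref{K0} and \eqref{K2}, $m\ot Z=\sum\theta_M(m\ot X_i)\bu Y_i$. Since $m\bu(Y\di v)=(m\bu Y)\di v$, it follows that
\begin{equation}\label{onto}
\bu:M\ot(\CL\di_BV)\to M\ot_B(\CL\di_BV)\quad\text{is onto}
\end{equation}
for every left $B$-module $V$. Now $\kappa_{M,N}$ is onto by \eqref{K0}, so \eqref{onto} and \eqref{K1} show that every $\GH_{M,N}$ is onto.

(iii) We prove injectivity. Put $P=G(N)$ and $P'=\CL\di_BN$. By (ii), the colinear map $\varphi_N:P\to P'$ is onto. Let $K$ be its kernel. Without flatness we know only that $K$ is a left $B$-module, but this suffices. By Lemma~\ref{lem:kappa} there is a map
\[\Theta:M\ot_BP\to M\ot_AN,\qquad m\ot X\di n\mapsto\theta_M(m\ot X)\ot n,\]
and $\Theta(m\bu p)=m\ot\kappa_N\varphi_N(p)$ by \eqref{K3}. By \eqref{K1} and the naturality of $\kappa$,
\[\Theta\kappa_{M,P}(m\bu u)=m\ot\kappa_N\kappa_{P'}(\id\di\varphi_N)(u),\qquad u\in\CL\di_BP.\]
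The right side vanishes if $u$ comes from $\CL\di_BK$. By \eqref{onto} with $V=K$, the map $\Theta\kappa_{M,P}$ therefore vanishes on the whole image of $M\ot_B(\CL\di_BK)$. By right exactness it descends to
\[\Psi:M\ot_B(\CL\di_BP')\to M\ot_AN,\qquad\Psi(m\bu u')=m\ot\kappa_N\kappa_{P'}(u').\]
The map $j=\delta_{P'}\delta_N:N\to\CL\di_BP'$ is colinear, and $\kappa_N\kappa_{P'}j=\id$ by \eqref{K0}. Hence $\Psi(\id\ot j)(m\bu n)=\Psi(m\bu j(n))=m\ot n$, so $\GH_{M,N}$ has a left inverse.
\end{proof}

\subsection{The cotwist theorem}

\begin{theorem}\label{thm:main}
Let $\CL$ be any left Hopf algebroid over $B$ and $\Gamma$ any left 2-cocycle on it. The following are equivalent.
\begin{itemize}
\item[(1)] The $(B^\Gamma)^e$-ring $\CL^\Gamma$ is a left Hopf algebroid over $B^\Gamma$, with a coproduct satisfying $\varphi_\CL\DG=\Delta$.
\item[(2)] For each $X$ in some set of generators of the $B^e$-ring $\CL$, there are finitely many $Y^i,Z^i\in\CL$ with
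\[X\o\di X\t=\sum_iY^i_+\overline{\Gamma(Y^i_-,Z^i\o)}\di Z^i\t.\]
\item[(3)] $\Gamma$ is invertible.
\end{itemize}
In this case $\DG$ is unique, the counit is $\eG$, and $\CL^\Gamma$ is anti-left Hopf if and only if $\CL$ is.
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{prop:crit}. Assume (3). Define a natural colinear map
\[\dG_N=\varphi_N^{-1}\delta_N:N\to G(N),\qquad n\mapsto n\rmo\di n\rz.\]
We are forced to take $\DG=\dG_\CL$, which we write as $X\mapsto X\ro\di X\rt$.

\emph{The coring axioms.} The map $\eG$ is $A$-bilinear by Lemma~\ref{lem:kappa}. The map $\DG$ is left $A$-linear because it is colinear. It is right $A$-linear by naturality for the colinear map $X\mapsto\bar a\CG X$. Naturality for the maps $\CL\to G(V)$, $X\mapsto X\di v$, gives $\dG_{G(V)}=\DG\di\id$. Naturality for $\dG_N$ itself then gives
\[(\id\di\dG_N)\dG_N=(\DG\di\id)\dG_N.\]
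By \eqref{K3} and \eqref{K0}, $\eG(n\rmo)\bu n\rz=\kappa_N\delta(n)=n$. The other counit axiom follows from \eqref{K3}, \eqref{T3}, \eqref{T1} and \eqref{T2}:
\[(X\ro)^R\bu\eG(X\rt)=\theta_R(\Delta X)=X\o{}_+\overline{\Gamma(X\o{}_-X\t{}_+,X\t{}_-)}=X_+\overline{\Gamma(1,X_-)}=X.\]

\emph{The Takeuchi condition.} The map $\varphi_N$ sends $n\rmo\CG\bar a\di n\rz$ and $n\rmo\di n\rz\bu a$ to $a\bu\delta(n)$ and $\delta(n)\bu a$, computed in $R\ot_BN$. These agree by \eqref{coinv}.

\emph{Multiplicativity.} Clearly $\DG(1)=1\di1$. Let
\[\omega=\varphi_{M\ot_BN}^{-1}\,\chi\,(\id\ot\varphi_N):M\ot_BG(N)\to G(M\ot_BN).\]
By definition and by Lemma~\ref{lem:chi},
\begin{equation}\label{omega}
\dG_{M\ot_BN}=\omega(\id\ot\dG_N),\qquad\omega(m\ot Y\di n)=(m\rmo\star Y)\di(m\rz\bu n).
\end{equation}
Now $m\bu(Y\di n)=\Gamma(m\mo,Y\o)m\z\ot Y\t\di n$. As $\dG_M$ is colinear, we obtain
\begin{equation}\label{omega2}
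\begin{split}
\omega(m\bu(Y\di n))&=\big(\Gamma(m\rmo\o,Y\o)m\rmo\t\star Y\t\big)\di(m\rz\bu n)\\
&=(m\rmo\CG Y)\di(m\rz\bu n).
\end{split}
\end{equation}
As $\dG_N$ is also colinear, it follows that
\begin{equation}\label{monoidal}
\dG(m\bu n)=\omega(m\bu\dG(n))=(m\rmo\CG n\rmo)\di(m\rz\bu n\rz).
\end{equation}
Taking $M=N=\CL$ and using naturality for $\star$ shows that $\DG$ is multiplicative.

\emph{The counit is a left character.} By \eqref{deltabu} in $R\ot_BR$, the cocycle condition, \eqref{key} and \eqref{T3},
\begin{align*}
\eG(X\star Y)&=\Gamma(X_+Y_+,Y_-\circ X_-)=\Gamma((X_+Y_+)\circ Y_-,X_-)\\
&=\Gamma(\Gamma(X_+\o Y_+,Y_-)X_+\t,X_-)=\eG\theta_\CL(X\ot Y).
\end{align*}
Hence $\eG(X\CG Y)=\eG\theta_\CL(X\bu Y)=\eG(X\CG\eG(Y))$ by \eqref{K3}. Since $\eG(\bar a)=a$, the case $Y=\bar a$ gives $\eG(X\CG\bar a)=\eG(X\CG a)$.

\emph{The Galois maps.} By associativity of $\bu$, \eqref{coinv} and \eqref{T3},
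\begin{align*}
\varphi_\CL(X\ro\di X\rt\CG Y)&=(\id\ot\star)(\Delta(X)\bu Y)=X\o\di X\t\star Y\\
&=\lambda\big(X_+\ot Y_+\overline{\Gamma(Y_-,X_-)}\big).
\end{align*}
Up to the order of the factors, the argument of $\lambda$ is $\GH_{R,R}(Y\ot X)$. As $\varphi_\CL$, $\lambda$ and $\GH_{R,R}$ are bijective, $\CL^\Gamma$ is left Hopf. Finally, for $M=\CL$ and $N=B$ we have $\chi=\lambda'$, and \eqref{omega2} becomes
\[\varphi_\CL(X\ro\CG Y\di X\rt)=\lambda'\GH_{\CL,\CL}(X\ot Y).\]
This proves the last assertion.
\end{proof}

The equivalence of comodule categories in \cite{HM} also holds without flatness.

\begin{proposition}\label{prop:comod}
Under the conditions of Theorem~\ref{thm:main}, $E(N)=(N,\dG_N)$ is a monoidal equivalence from $\CL$-comodules to $\CL^\Gamma$-comodules.
\end{proposition}
\begin{proof}
The preceding proof shows that $E$ is a functor, and by \eqref{monoidal} the maps $\GH$ make it monoidal. Put $\Sigma(X,Y)=\eG(X\star Y)$. Applying the counit and $\star$ to \eqref{omega} gives
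\[X\star Y=\Sigma(X\ro,Y\ro)\CG X\rt\CG Y\rt.\]
As $\star$ is associative, $\Sigma$ is a left 2-cocycle on $\CL^\Gamma$, with $A^\Sigma=B$. Thus every $\CL^\Gamma$-comodule $(V,\varrho)$ is naturally a left $B$-module. On $E(N)$ this is the original action, because $\eG(bn\rmo)\bu n\rz=bn$.

Lemma~\ref{lem:kappa} for $\Sigma$ gives a $B$-linear retraction of $\varrho:V\to G(V)$, natural in $V$. Hence $V\to G(V)\rightrightarrows GG(V)$ is a split equaliser of $B$-modules. Its parallel arrows $\dG_{G(V)}$ and $G(\varrho)$ are $\CL$-colinear, so $V$ inherits an $\CL$-coaction making $\varrho$ colinear. As $\varrho$ is also split over $A$, the functor $E$ sends this comodule to $(V,\varrho)$. Finally, an $\CL^\Gamma$-colinear map $f:E(M)\to E(N)$ satisfies $\dG_Nf=G(f)\dG_M$. Since $\dG_N$ is $\CL$-colinear and split injective over $B$, the map $f$ is $\CL$-colinear.
\end{proof}

\subsection{Connected Hopf algebroids}

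We next ask when the condition on $\Gamma$ can be omitted altogether. The answer involves \emph{right} comodules, that is, left $\BB$-modules $Q$ with a coaction $Q\to Q\di_B\CL$. They form a monoidal category under $\ot_\BB$. Recall that $Q$ is \emph{relatively injective} if it is a retract of a cofree comodule, or equivalently if its coaction has a colinear retraction $r$.

\begin{definition}
We call $\CL$ \emph{connected} if every nonzero relatively injective right comodule has a nonzero coinvariant element.
\end{definition}

For a Hopf algebra over a field this is the usual notion, as one sees from the injective hulls of the simple comodules.

\begin{lemma}
Suppose that $\CL=\bigcup_n\CL_n$ for $k$-submodules $\CL_n$, where $\CL_0$ is the image of $B^e$ and $\Delta(\CL_n)$ lies in the image of $\CL_{n-1}\ot\CL+\CL\ot\CL_{n-1}$ for $n\ge1$. Then $\CL$ is connected.
\end{lemma}
\begin{proof}
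Let $Q$ be relatively injective with no nonzero coinvariants. Every colinear $f:\CL\to Q$ kills the coinvariants $s(b)$, and hence kills $\CL_0$. We have $f(X)=r(f(X\o)\di X\t)$, and each map $r(q\di-)$ is colinear. By induction, all such $f$ vanish on each $\CL_n$. Thus $r=0$ and $Q=0$.
\end{proof}

This covers all quotients of $B^e$ and the enveloping Hopf algebroids of all Lie--Rinehart algebras. For an algebra $C$, let $\CL\ot C^e$ be the tensor product of $\CL$ with the pair Hopf algebroid of $C$, recalled in Section~\ref{sec:pair}. It is a left Hopf algebroid over $B\ot C$.

\begin{theorem}\label{thm:conn}
\begin{itemize}
\item[(1)] If $\CL$ is connected, then every left 2-cocycle $\Gamma$ on $\CL$ is invertible, so $\CL^\Gamma$ is always a left Hopf algebroid.
\item[(2)] Let $k$ be a field and $\CL$ projective as a left $\BB$-module. Then $\CL$ is connected if and only if, for every algebra $C$, every left 2-cocycle on $\CL\ot C^e$ is invertible.
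\end{itemize}
\end{theorem}
\begin{proof}
(1) Regard $M\ot_B\CL$ as a cofree right comodule and let $W$ be the span of the elements $m\bu X$. Then $W$ is a $\BB$-submodule and the coaction sends $m\bu X$ to $(m\bu X\o)\di X\t$. So $Q=(M\ot_B\CL)/W$ is a right comodule. The map $\kappa_{M,\CL}$ is right colinear by its formula, and is a retraction of the coaction by \eqref{K0}. By \eqref{K1} it descends to $r:Q\di_B\CL\to Q$. Thus $Q$ is relatively injective. Moreover,
\[\kappa_{M,\CL}(m\ot X\di1)=\theta_M(m\ot X)\bu1\in W,\]
so every coinvariant $q$ satisfies $q=r(q\di1)=0$. Hence $Q=0$. For $M=R$ this says that $\varphi_\CL$ is onto, and Theorem~\ref{thm:main} applies.

(2) In this part comodules are right comodules. Let $C\neq0$ and $\CL'=\CL\ot C^e$. An $\CL'$-coaction amounts to an $\CL$-coaction and a compatible descent datum for $k\to C$. By faithfully flat descent, $V\mapsto V\ot\overline C$ is a monoidal equivalence from $\CL$-comodules to $\CL'$-comodules. It preserves coinvariants, sends $\CL\ot C$ to $\CL'$, and its inverse sends cofree comodules to cofree ones. So if $\CL$ is connected then so is $\CL'$, and (1) applies.

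Conversely, let $Q\ne0$ be a relatively injective $\CL$-comodule with no nonzero coinvariants. We construct a cocycle that is not invertible.

(i) For every comodule $V$, the colinear map $V\ot_\BB\CL\to V\di_B\CL$, $v\ot X\mapsto v\z\di v\o X$, is bijective. For cofree $V$ it is $\id\di\lambda$. In general, $V$ is the equaliser of $V\di_B\CL\rightrightarrows V\di_B\CL\di_B\CL$. The first functor preserves this equaliser by flatness, and the second because it is split. Thus $V$ is relatively injective if and only if there is a colinear map $V\ot_\BB\CL\to V$ with $v\ot1\mapsto v$.

Let $u$ be the element $1_\CL$ in degree one of the tensor algebra $T_\BB(\CL)$, and put $P=T_\BB(\CL)/(u-1)$. This is an algebra in the category of comodules. By the criterion just proved, $P$ is relatively injective and $Q$ is a right $P$-module in this category.

(ii) We claim that $\CL\to P$ is injective, with cokernel projective as a left $\BB$-module. Let $S=\bigoplus S_n$ be the quotient of $T_\BB(\CL)$ that makes $u$ central. Then $P$ is the direct limit of the maps $u:S_n\to S_{n+1}$. The counit splits $t$, so $F=\CL/\BB$ is projective, and hence so is $S_{n+1}/S_nu=F^{\ot_\BB(n+1)}$. It remains to show that $u:S_n\to S_{n+1}$ is injective, which is clear for $n=0$. If $y\in S_n$ and $yu=0$, then
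\[y\ot u=\sum_i(x_iu\ot X_i-x_iX_i\ot u)\quad\text{in }S_n\ot_\BB\CL\]
for some $x_i\in S_{n-1}$ and $X_i\in\CL$. Project this to $S_n\ot_\BB F$. By induction and flatness, $\sum x_i\ot X_i$ vanishes in $S_{n-1}\ot_\BB F$, so it has the form $x\ot u$. The right side above is then zero, and so $y=0$.

(iii) As $\CL$ is cofree, the claim implies that $P=\CL\oplus P'$ as comodules. Also, $P$ is a summand of $P\di_B\CL$ and is projective over $\BB$. So it is a summand of a direct sum $\CL^{(I)}$, where we may take $I$ infinite. Let $C$ be the polynomial algebra on $I$. The Eilenberg swindle gives $P'\oplus P^{(I)}\cong\CL^{(I)}$. Hence there is an isomorphism of comodules $P\ot C\cong\CL\ot C$ that preserves $1$.

It follows that $P\ot C^e\cong\CL'$ as $\CL'$-comodules. Transport the product to an associative colinear product $\circ$ on $\CL'$ with unit $1$, and put $\Gamma(X,Y)=\varepsilon(X\circ Y)$. Colinearity gives $X\circ Y=\Gamma(X\o,Y\o)X\t Y\t$, so $\Gamma$ is a left 2-cocycle.

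(iv) Let $C$ act on $Q$ through its augmentation. Then $Q'=Q\ot\overline C$ is a right $(\CL',\circ)$-module in the category of $\CL'$-comodules, with no nonzero coinvariants. Some map $r(q\di-):\CL\to Q$ is nonzero, and together with the augmentation it gives a nonzero colinear map $f:\CL'\to Q'$. Consider the colinear map $g(X\ot Y)=f(X)\triangleleft Y$. As $X_+\ot X_-=\lambda^{-1}(X\di1)$ is coinvariant, $g$ kills it. By \eqref{T4} and \eqref{T5},
\[g\lambda^{-1}\varphi_{\CL'}(X\di Y)=g(X_+\ot X_-\circ Y)=g(X_+\ot X_-)\triangleleft Y=0.\]
Since $g\ne0$, the map $\varphi_{\CL'}$ is not onto.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{example}
One cannot restrict to $C=k$ in Theorem~\ref{thm:conn}(2). Let $k$ be a field of characteristic $2$ and $B=k[[\tau]]$. Let $\CL=B[x]/(x^2)$ be the Hopf algebra over $B$ with $\Delta x=x\ot1+1\ot x+\tau x\ot x$. The grouplike element $1+\tau x$ makes $k((\tau))$ a right comodule with no nonzero coinvariants. It is a summand of $k((\tau))\ot_B\CL$, so $\CL$ is not connected.

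On the other hand, every left 2-cocycle on $\CL$ is $B$-bilinear, since $s=t$ is central. It reduces modulo $\tau$ to a cocycle on the connected Hopf algebra $k[x]/(x^2)$. Thus $\varphi_\CL$ is onto modulo $\tau$, and hence onto by Nakayama's lemma. By Theorem~\ref{thm:main}, every cocycle on $\CL$ is invertible.
\end{example}

\begin{example}\label{ex:bialg}
For bialgebroids there need be no cotwist satisfying Proposition~\ref{prop:comod}, whatever formulae are used. Let $k$ be a field and $B=k^4$, with minimal idempotents $e_0,\dots,e_3$. Let $I$ be the span of $e_1,e_2,e_3$. Then $\CL=B^e/(I\ot e_0)$ is a 13-dimensional quotient of the pair bialgebroid. A comodule consists of spaces $M_i=e_iM$ with compatible isomorphisms $M_1\cong M_2\cong M_3$ and a linear map $M_0\to M_1$. Hence every comodule is a direct sum of copies of $B$, $I$ and $B/I$, and $\Hom^\CL(I,M)=M_1$.

Identify the vector space $B$ with the triangular algebra
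\[A=\begin{pmatrix}k[x]/(x^2)&k\\0&k\end{pmatrix}\]
so that the units agree and $I$ is the top row. Write $*$ for its product. As $I$ is an ideal for $*$, the formula $\Gamma(a\ot b,c\ot d)=(a*c)db$ descends to $\CL$, and it is a cocycle because $*$ is associative. We have $B^\Gamma=A$, and the three comodules become the $A$-bimodules $A$, $I$ and $A/I$. Since $I=e*A$ for an idempotent $e$, multiplication gives $I\ot_AI\cong I$. Also $I\ot_AA/I=0=A/I\ot_AI$ and $A/I\ot_AA/I=A/I$. The same holds over $B$, so $\Gamma$ is invertible.

Suppose that $\CL$-comodules were equivalent to the comodules of some $A$-coring $\mathcal C$, compatibly with the functors to left $A$-modules. Then $\Hom_A(I,V)\cong\Hom^\CL(I,\mathcal C\ot_AV)$ would preserve surjections in $V$, so $I$ would be a projective left $A$-module. But its summand $k$ in the top right corner is not projective.
\end{example}

\section{Quantum jet Hopf algebroids}\label{sec:jets}

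\subsection{Cotwist of pro-Hopf algebroids}
Let $\CV$ be the category of pro-objects of $k$-modules. It is abelian, with kernels and cokernels computed levelwise after reindexing \cite[\S8.6]{KS}. The product $(M_i)\ot(N_j)=(M_i\ot N_j)$ is therefore right exact, and it makes $\CV$ symmetric monoidal. We define left Hopf algebroids, comodules and cocycles in $\CV$ by the same equations as before, with balanced tensor products understood as cokernels.

A module $M$ in $\CV$ over a constant algebra $D$ is the cokernel of $D\ot D\ot M\to D\ot M$, and hence is a pro-object of $D$-modules. Thus for a constant base we recover the pro-Hopf algebroids of \cite[\S4.2]{HM}.

\begin{theorem}\label{thm:pro}
Let $\Gamma$ be a left 2-cocycle on a left Hopf algebroid $\CL$ in $\CV$. Then $\Gamma$ is invertible if and only if $\Delta$ factors through the image of $\varphi_\CL$. In that case $\CL^\Gamma$ is a left Hopf algebroid in $\CV$ over $B^\Gamma$, and it is anti-left Hopf if and only if $\CL$ is. If the unit $B^e\to\CL$ is an epimorphism in $\CV$, then every $\Gamma$ is invertible.
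\end{theorem}
\begin{proof}
The earlier proofs apply once elements are interpreted as follows. An element of $M$ is a morphism $T\to M$ from any object. Distinct variables have separate sources, so that $m\ot n$ has source $T\ot T'$. An element of a quotient lifts after $T$ is replaced by a pullback mapping epimorphically onto it. Tensor products of epimorphisms are epimorphisms, so such replacements do not affect the validity of an equation. This allows us to choose representatives for Sweedler sums and preimages under epimorphisms.

Every formula in Sections~\ref{sec:pre} and~\ref{sec:inv} and in the proof of Theorem~\ref{thm:main} is multilinear, so it defines a morphism. It descends to a balanced tensor product exactly when the balancing equation holds. Maps that depend on a fixed element, such as $X\mapsto X\di v$ or insertion of $\delta(m)$, acquire an extra factor $T$ in their source, and all our constructions commute with $-\ot T$. Thus all the identities hold in $\CV$.

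Our hypothesis replaces step (i) of Proposition~\ref{prop:crit}. Apart from identities, steps (ii) and (iii) use only the existence of the kernel $K$ and right exactness of $\ot$. They show that $\GH_{M,N}$ is an epimorphism with a left inverse, hence an isomorphism. The proof of Theorem~\ref{thm:main} uses nothing further. The last assertion follows from $\Delta(a\bar b)=\varphi_\CL(a\di\bar b)$.
\end{proof}

\subsection{Pair Hopf algebroid and jets of an arbitrary algebra}\label{sec:pair}
For any algebra $B$, the \emph{pair Hopf algebroid} $B^e$ has
\begin{gather*}
(a\ot b)(c\ot d)=ac\ot db,\qquad\Delta(a\ot b)=(a\ot1)\di(1\ot b),\qquad\varepsilon(a\ot b)=ab,\\
(a\ot b)_+\ot(a\ot b)_-=(a\ot1)\ot(b\ot1).
\end{gather*}
Put $\extd a=1\ot a-a\ot1$. As in \cite[\S4.3]{HM}, let $\mu_n$ be the left ideal generated by the products $\extd a_0\cdots\extd a_n$, and let $\CJ^n(B)=B^e/\mu_n$. Then $\mu=\mu_0$ is the kernel of $\varepsilon$, and $\mu_n=\mu^{n+1}$ if $B$ is commutative. The tower $\CJ(B)=(\CJ^n(B))_n$ is a quotient of $B^e$ in $\CV$. It is shown in \cite{HM} to be a pro-Hopf algebroid when $B$ is commutative. Recall that $B$ is \emph{Lie nilpotent} if, for some $c\geq1$, all commutators $[a_1,[a_2,\dots[a_c,x]\dots]]$ vanish.

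\begin{theorem}\label{thm:lie}
The product of $B^e$ descends to $\CJ(B)$ if and only if $B$ is Lie nilpotent. In that case the whole structure descends and $\CJ(B)$ is a pro-Hopf algebroid.
\end{theorem}
\begin{proof}
A left $B^e$-module is a $B$-bimodule, on which $\extd a$ acts by $\partial_av=va-av$. If the product descends, then $\mu_mB^e\subseteq\mu_0$ for some $m$. Hence
\[\partial_{a_0}\cdots\partial_{a_m}x=\varepsilon(\extd a_0\cdots\extd a_m(x\ot1))=0,\]
and $B$ is Lie nilpotent.

Conversely, let $c$ be as above and consider the two-sided ideals $I_n=\mu_nB^e$. The class $v$ of $1$ in $\CJ^n(B)$ is killed by any product of $n+1$ operators $\partial_a$. By the Leibniz rule, each $xvy$ is killed by any product of $n+2c-1$ of them. Therefore
\[I_{n+2c-2}\subseteq\mu_n\subseteq I_n,\]
so $\CJ(B)$ is isomorphic to the tower of $B^e$-rings $B^e/I_n$. The counit descends because it kills $\mu_0$. We also have
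\[\Delta(\extd a)=\extd a\di1+1\di\extd a,\]
and both $\lambda^{-1}(\extd a\di1)$ and $\lambda'^{-1}(1\di\extd a)$ are represented by $\extd a\ot1-1\ot\extd a$. These three maps are multiplicative, with the order reversed in the second factor for the last two. When a product of $2n+1$ elements $\extd a$ is expanded, one factor of each term receives at least $n+1$ of them. So each map sends $I_{2n}$ into the image of $I_n\ot B^e+B^e\ot I_n$. Thus $\Delta$, $\lambda$, $\lambda'$, $\lambda^{-1}$ and $\lambda'^{-1}$ all descend. The axioms follow because $B^e\to\CJ(B)$ and its tensor powers are epimorphisms.
\end{proof}

\subsection{Cotwist quantisation of infinite jets}
A linear map $D:B\to B$ is a differential operator of order at most $r$ if the map $a\ot b\mapsto D(a)b$ kills $\mu_r$, cf.\ \cite[\S4.4]{HM}. For commutative $B$ this is the usual notion. A bilinear map $P:B\times B\to B$ is \emph{bidifferential} if, for some $r$, all $P(a,-)$ and $P(-,a)$ have order at most $r$.

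\begin{theorem}\label{thm:quant}
Let $B$ be any commutative, or more generally Lie nilpotent, algebra. The formula
\[\Gamma(a\ot b,c\ot d)=(a*c)db\]
gives a bijection between left 2-cocycles on $\CJ(B)$ and associative bidifferential products $*$ on $B$ with unit $1$. Every such cocycle is invertible, and $\CJ(B)^\Gamma$ is a pro-Hopf algebroid over $A=(B,*)$. Its structure is induced by
\begin{gather*}
(a\ot b)\CG(c\ot d)=a*c\ot d*b,\\
\DG(a\ot b)=(a\ot1)\di_A(1\ot b),\qquad\eG(a\ot b)=a*b.
\end{gather*}
\end{theorem}
\begin{proof}
By $\BB$-linearity and balancing, the maps $\Gamma$ on $B^e\ot_\BB B^e$ are exactly those of the stated form, with $*$ any bilinear map. One finds $(a\ot b)\circ(c\ot d)=a*c\ot db$. So the cocycle axioms say precisely that $*$ is associative with unit $1$. Such a $\Gamma$ descends to $\CJ(B)$ if and only if, for some $n$, it vanishes whenever one argument lies in $I_n$. As the $I_n$ and the $\mu_n$ are mutually cofinal, this says that $*$ is bidifferential.

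Since $B^e\to\CJ(B)$ is an epimorphism, Theorems~\ref{thm:pro} and~\ref{thm:lie} give the second assertion. The formulae follow from $(a\ot b)\star(c\ot d)=ac\ot d*b$ and $\varphi(a\di\bar b)=a\di\bar b$.
\end{proof}

In particular, the theorem applies modulo each power of $\hbar$ to every star product with bidifferential coefficients, whether or not the underlying space is smooth. In this case the result depends only on the quantised algebra.

\begin{theorem}\label{thm:star}
Let $B$ be commutative and $\hbar\in k$ with $\hbar^N=0$. Let $a*b=ab+\hbar P(a,b)$ be associative with unit $1$, where $P$ is bidifferential. Then $B^\Gamma$ is Lie nilpotent, and the identity of $B\ot B$ induces an isomorphism of pro-Hopf algebroids $\CJ(B)^\Gamma\cong\CJ(B^\Gamma)$.
\end{theorem}
\begin{proof}
Commutators in $A=B^\Gamma$ lie in $\hbar A$, so $A$ is Lie nilpotent. Both sides are quotients of the pair Hopf algebroid $A^e$, by Theorems~\ref{thm:lie} and~\ref{thm:quant}. Let $V_p$ be the span of the products $X\CG\extd a_1\CG\cdots\CG\extd a_p$. We must show that the filtrations $V_p$ and $\mu^p$ are mutually cofinal. We set $V_p=\mu^p=B\ot B$ for $p\le0$.

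Let $P$ have order at most $r$. Put $\ell=2r+1$ and $W_p=\sum_{j\ge0}\hbar^j\mu^{p-\ell j}$, so that $W_p=\mu^p+\hbar W_{p-\ell}$. For fixed $X$, the map $Y\mapsto X\CG Y-XY$ is $\hbar$ times a differential operator of order at most $2r$ on $B\ot B$. Such an operator sends $\mu^q$ into $\mu^{q-2r}$. Hence
\[X\CG Y-XY\in\hbar W_{p+1-\ell}\subseteq W_{p+1}\qquad\text{for }Y\in W_p.\]
In particular, $X\CG W_p\subseteq W_p$ and $\extd a\CG W_p\subseteq W_{p+1}$. Multiplying by one factor at a time, starting from the right, we obtain
\[X\CG\extd a_1\CG\cdots\CG\extd a_p\equiv X\,\extd a_1\cdots\extd a_p\pmod{\hbar W_{p-\ell}}.\]
Thus $V_p\subseteq W_p\subseteq V_p+\hbar W_{p-\ell}$. Iterating and using $\hbar^N=0$ gives
\[V_p\subseteq\mu^{p-\ell(N-1)},\qquad\mu^p\subseteq V_{p-\ell(N-1)}.\qedhere\]
\end{proof}

We end with a noncommutative example that involves no deformation parameter.

\begin{example}
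Let $k$ be a field of characteristic $p>0$ and $B=k[x,y]$. The normal ordered product
\[f*g=\sum_{n=0}^{p-1}\frac1{n!}\,\frac{\partial^nf}{\partial y^n}\,\frac{\partial^ng}{\partial x^n}\]
is bidifferential, and $A=(B,*)$ is the Weyl algebra, with $y*x-x*y=1$. For $j\ge1$, the elements $\extd(x^{p^j})=(\extd x)^{p^j}$ and $\extd(y^{p^j})=(\extd y)^{p^j}$ generate the same ideal for the two products on $B\ot B$. These ideals are cofinal with the powers of $\mu$. Hence
\[\CJ(B)^\Gamma=\Big(A^e\big/\big(\extd(x^{p^j}),\extd(y^{p^j})\big)\Big)_{j\ge1}\]
is a pro-Hopf algebroid over the Weyl algebra whose tower does not stabilise. Since $[x*y,x]=x$, the algebra $A$ is not Lie nilpotent. So the cotwist gives a jet Hopf algebroid here although, by Theorem~\ref{thm:lie}, the direct construction $\CJ(A)$ does not.
\end{example}

\begin{thebibliography}{99}
\bibitem{ABM} A. Ardizzoni, G. B\"ohm and C. Menini, A Schneider type theorem for Hopf algebroids, J. Algebra 318 (2007); corrected version arXiv:math/0612633.
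\bibitem{CG} S. Chemla and F. Gavarini, Duality functors for quantum groupoids, J. Noncommut. Geom. 9 (2015); arXiv:1211.3773.
\bibitem{Doi} Y. Doi, Algebras with total integrals, Comm. Algebra 13 (1985).
\bibitem{Hai} P. H. Hai, Tannaka--Krein duality for Hopf algebroids, Israel J. Math. 167 (2008).
\bibitem{HM} X. Han and S. Majid, Quantum jet Hopf algebroids by cotwist, arXiv:2507.02848.
\bibitem{HM2} X. Han and S. Majid, Coquasi-bialgebroids and cocycle twisting, arXiv:2606.27343.
\bibitem{HS} X. Han and P. Schauenburg, Hopf biGalois theory for Hopf algebroids, arXiv:2510.17298.
\bibitem{HS2} X. Han and P. Schauenburg, Cleft extensions for Hopf algebroids without antipodes, arXiv:2608.14064.
\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Categories and Sheaves}, Springer, 2006.
\bibitem{Sb} P. Schauenburg, Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras), Contemp. Math. 267 (2000).
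\bibitem{Sch} H.-J. Schneider, Principal homogeneous spaces for arbitrary Hopf algebras, Israel J. Math. 72 (1990).
\bibitem{Tak} M. Takeuchi, Free Hopf algebras generated by coalgebras, J. Math. Soc. Japan 23 (1971).
\bibitem{Xu} P. Xu, Quantum groupoids, Comm. Math. Phys. 216 (2001).
\end{thebibliography}

\end{document}
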